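\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem*{cor}{Corollary}
\newtheorem*{TH}{Theorem H}
\newtheorem*{TJ}{Theorem J}
\newtheorem*{TL}{Theorem L}
\newtheorem*{TK}{Theorem K}
\newtheorem*{TER}{Theorem ER}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ee}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Torsion-free covers of locally nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a locally nilpotent group which is not a homomorphic image of any
torsion-free locally nilpotent group. This answers a question of B.~I.~Plotkin
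(Kourovka Notebook, Problem 3.47). The group is residually finite and has
cardinality $(2^{\aleph_0})^+$. In the other direction, we prove that there is
no such group of cardinality at most $\aleph_1$. Whether there is one of
cardinality $\aleph_2$ turns out to be independent of ZFC.
\end{abstract}
\maketitle

\section{Introduction}

A group is called locally nilpotent if each of its finite subsets generates a
nilpotent subgroup. By a \emph{cover} of such a group $G$ we mean a
torsion-free locally nilpotent group together with a homomorphism onto $G$.
Every nilpotent group has a cover, because free nilpotent groups are
torsion-free. In 1969 B.~I.~Plotkin asked whether every locally nilpotent group
has one \cite[Problem 3.47]{Kou}. The question is also Problem N3 in the list
of Baumslag, Myasnikov and Shpilrain \cite{BMS}. We show here that the answer
is no.

To build a cover one has to impose commutator relations on a free group without
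creating essential torsion. Our approach comes from the paper of Baumslag and
Mikhailov \cite{BM} on groups defined by basic commutators. Their key
observation \cite[Proposition 1]{BM} is that P.~Hall's nilpotence criterion
turns a nilpotent action on the abelianization of a normal subgroup into a
supply of torsion-free nilpotent quotients. They apply it to the Hydra
relation $[a,t,\dots,t]=1$, and they also show that two commutator relations
can force torsion in nilpotent quotients \cite[Theorem 7]{BM}.

We use their observation to prove that two finitely generated pieces of a cover
can always be glued together. This gives all of our positive results. Three
pieces cannot always be glued. Two opposite relations of Hydra type make both
generators act unipotently on the whole Lie ring, and this forces $p$-torsion
for every large prime $p$, however long the relations are. A partition argument
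then shows that in a large enough group the bad triples cannot be avoided.

\subsection*{Earlier work}
Plotkin's question has an affirmative answer for periodic groups, by Levich and
Tokarenko \cite{LT}, and for countable groups, by Romanovskii (see the comment
on Problem 3.47 in \cite{Kou}). We know of no later progress. Mal'cev
\cite{Mal} proved that free products of torsion-free nilpotent groups are
residually torsion-free nilpotent, and Lemma 1 below adapts his method.
Amalgams over retracts were used by Boler and Evans \cite{BE} in the study of
residual finiteness. The plan of controlling a group by showing that its Lie
ring has no torsion goes back to Labute \cite{Lab}.

Several ingredients of the counterexample are known in other settings. The
central extension of Lie rings that we use is of the kind described by Kassel
\cite{Kas}. Its counterpart for groups is the metaplectic extension behind the
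congruence subgroup problem \cite{BaMiSe,DS}. Statements close to Lemma 4 and
Theorem 3, for Kac--Moody groups over fields of large characteristic, occur in
the work of Rousseau \cite{Rou} and Marquis \cite{Mar}. We need an integral
form, which we derive from Lusztig's splitting of the Frobenius map \cite{Lus}.
The colouring in Lemma 7 is an instance of the stepping-up method of Erd\H{o}s,
Hajnal and Rado \cite{EHR}.

\section{The main results}

\subsection{Amalgams over a retract}
The gluing result is the following.

\begin{theorem}
Let $E$ and $E'$ be finitely generated torsion-free nilpotent groups with a
common retract $C$. Then every homomorphism from $E*_CE'$ to a nilpotent group
factors through a torsion-free nilpotent quotient of $E*_CE'$.
\end{theorem}

\subsection{Groups of small cardinality}
Theorem 1 carries the affirmative answer past the countable case. We write
$\mathrm{MA}_\kappa$ for Martin's axiom for $\kappa$ dense sets.

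\begin{theorem}
Let $G$ be a locally nilpotent group.
\begin{enumerate}
\item If $|G|\le\aleph_1$, then $G$ has a cover.
\item If $|G|\le\kappa$ and $\mathrm{MA}_\kappa$ holds, then $G$ has a cover.
\end{enumerate}
\end{theorem}

\subsection{Two opposite relations of Hydra type}
For an integer $\alpha\ge2$ let $\g=\g_\alpha$ be the Lie algebra over $\Q$
with generators $e_1,e_2$ and defining relations
\begin{equation}\label{serre}
(\ad e_1)^{\alpha+1}e_2=0,\qquad (\ad e_2)^{\alpha+1}e_1=0 .
\end{equation}
We say that elements $a,b$ of a torsion-free nilpotent group form an
\emph{$\alpha$-pair} if $\log a$ and $\log b$ satisfy \eqref{serre} in the
rational Mal'cev Lie algebra.

\begin{theorem}
Let $T$ be a torsion-free nilpotent group generated by an $\alpha$-pair $a,b$.
Let $p>\alpha$ be a prime and $\phi$ a homomorphism from $T$ to a finite
$p$-group $G$. Then every homogeneous integral Lie polynomial which vanishes on
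$e_1,e_2$ in $\g_\alpha$ vanishes on the classes of $\phi(a),\phi(b)$ in the
Lie ring of $G$.
\end{theorem}

\subsection{Finite groups that are hard to cover}
The polynomials in Theorem 3 need only follow from \eqref{serre} over $\Q$.
Some of them do not follow modulo $p$, and this leads to our next result.

\begin{theorem}
For every prime $p\ge7$ there is a finite $p$-group
$P_p=\langle g_1,g_2,g_3\rangle$ with the following properties.
\begin{enumerate}
\item Any two of $g_1,g_2,g_3$ generate a subgroup of class at most $2$.
\item If $T$ is a torsion-free nilpotent group and a homomorphism $T\to P_p$
maps $t_i$ to $g_i$ for $i=1,2,3$, then some two of $t_1,t_2,t_3$ generate a
subgroup of class at least $\sqrt p$.
\end{enumerate}
\end{theorem}

\subsection{The answer to Plotkin's question}
The counterexample is a subgroup of a Cartesian product of the groups $P_p$.

\begin{theorem}
There is a residually finite, locally nilpotent group of cardinality
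$(2^{\aleph_0})^+$ which is not a homomorphic image of any torsion-free locally
nilpotent group.
\end{theorem}

Theorem 5 is proved in ZFC. Under the continuum hypothesis its cardinality is
the least possible, by Theorem 2. The two theorems together give

\begin{cor}
If ZFC is consistent, then the statement ``every locally nilpotent group of
cardinality $\aleph_2$ has a cover'' is independent of ZFC.
\end{cor}

\section{The arrangement of the paper}
Section 4 fixes notation and states the results that we quote. Theorems 1 and 2
are proved in Sections 5 and 6. The counterexample occupies Sections 7, 8 and
9, which contain the proofs of Theorems 3, 4 and 5 and can be read
independently of Sections 5 and 6. Section 10 gives two further examples.

\section{Notation and the theorems of Hall, Jennings, Lusztig, van der Kallen,
and Erd\H{o}s and Rado}

\subsection{Notation}
We put $[g,h]=ghg^{-1}h^{-1}$. The lower central series of $G$ is
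$\gamma_n(G)$, and the Lie ring of $G$ is
$L(G)=\bigoplus_n\gamma_n(G)/\gamma_{n+1}(G)$. The augmentation ideal of $\Z G$
is $I_G$. The coefficient of $s^n$ in a polynomial $P$ is written $[s^n]P$.

In an associative algebra over $\Fp$ we have Jacobson's formula
\cite[Chapter V, \S7]{Jac}
\begin{equation}\label{jac}
(X+Y)^p=X^p+Y^p+\int_0^1\bigl(\ad(\tau X+Y)\bigr)^{p-1}(X)\,d\tau .
\end{equation}
The integrand has degree at most $p-2$ in $\tau$, so the formal integral is
defined. It is a Lie polynomial in $X$ and $Y$.

\subsection{The theorems of Hall and Jennings}
The first is from \cite{Hall}.

\begin{TH}
If $D$ is a nilpotent normal subgroup of $A$ and $A/[D,D]$ is nilpotent, then
$A$ is nilpotent.
\end{TH}

For an ideal $J$ of $\Z K$, let $\sqrt J$ be the ideal of elements having a
non-zero integer multiple in $J$.

\begin{TJ}
Let $K$ be a finitely generated torsion-free nilpotent group of class at most
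$c$, where $c\ge1$. Then $K\cap(1+I_K^{c+1})=1$, and
$\sqrt{I_K^{cm}}\subseteq I_K^m$ for all $m$.
\end{TJ}

This comes from the Jennings basis of $\Z K$; see \cite{Jen} and
\cite[\S7]{Edm}. The ideal $\sqrt{I_K^{cm}}$ is spanned by the basis elements
of weight at least $cm$, and each of these has at least $m$ factors from $I_K$.

\subsection{Lusztig's theorems}
Let $\mathbf f$ be the $\Q(v)$-algebra which \cite{Lus} attaches to the
symmetric Cartan matrix
$\left(\begin{smallmatrix}2&-\alpha\\-\alpha&2\end{smallmatrix}\right)$. It has
generators $\theta_1,\theta_2$. Put $[n]=(v^n-v^{-n})/(v-v^{-1})$ and
$\theta_i^{(n)}=\theta_i^n/[n]!$. Let $\mathbf f_{\mathcal A}$ be the
subalgebra over $\mathcal A=\Z[v,v^{-1}]$ generated by the $\theta_i^{(n)}$.
The following statements are in \cite[14.4.3, \S33.1 and 7.1.5]{Lus}.

\begin{TL}\leavevmode
\begin{enumerate}
\item $\mathbf f_{\mathcal A}$ is a free $\mathcal A$-module.
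\item Under $v\mapsto1$, the algebra
$\mathbf f_{\mathcal A}\otimes_{\mathcal A}\Q$ is the enveloping algebra of
$\g_\alpha$, with $\theta_i^{(n)}$ corresponding to $e_i^n/n!$.
\item If $i\ne j$ and $n\ge1$, then
$\sum_{r=0}^{\alpha n+1}(-1)^r
\theta_i^{(r)}\theta_j^{(n)}\theta_i^{(\alpha n+1-r)}=0$.
\end{enumerate}
\end{TL}

\subsection{Steinberg groups}
The Steinberg group $\mathrm{St}(R)$ of a commutative ring $R$ has generators
$x_{ij}(r)$, $i\neq j$, which are additive in $r\in R$. They satisfy
$[x_{ij}(r),x_{jl}(r')]=x_{il}(rr')$ for $i\ne l$, and
$[x_{ij}(r),x_{kl}(r')]=1$ for $j\ne k$, $i\ne l$. It is a central extension of
the group of elementary matrices by $K_2(R)$. For a unit $u$ put
$d(u)=\mathrm{diag}(u,u^{-1},1,\dots)$. Lifts of $d(u)$ and $d(u')$ have
commutator $\{u,u'\}^2$, where $\{u,u'\}$ is the Steinberg symbol
\cite[\S\S5, 8]{Mil}. We need van der Kallen's presentation \cite{vdK}.

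\begin{TK}
Let $R$ be a commutative local ring whose residue field has more than five
elements. Then $K_2(R)$ is the abelian group generated by the symbols
$\{u,u'\}$, subject only to bimultiplicativity and to $\{u,1-u\}=1$ whenever
$u$ and $1-u$ are units.
\end{TK}

\subsection{The Erd\H{o}s--Rado theorem}
This theorem and the other set theory that we use can be found in \cite{Jech}.

\begin{TER}
If the pairs from a set of cardinality $(2^{\aleph_0})^+$ are coloured with
countably many colours, then some infinite subset has all of its pairs of one
colour.
\end{TER}

\section{The proof of Theorem 1}
We first treat the case $C=1$.

\begin{lemma}
Let $K$ and $Q$ be finitely generated torsion-free nilpotent groups, and let
$\psi$ be a homomorphism from $D=K*Q$ to a nilpotent group. Then $\ker\psi$
contains a characteristic subgroup $D_0$ of $D$ such that $D/D_0$ is
torsion-free nilpotent.
\end{lemma}

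\begin{proof}
The finitely generated nilpotent group $W=\psi(D)$ is a subdirect product of a
torsion-free nilpotent group and finitely many groups of prime power order. The
augmentation ideal of a finite $p$-group is nilpotent modulo $p$. With Theorem
J, this shows that $W\cap(1+I_W^m)=1$ for some $m$.

Theorem J also gives ideals $J_K\subseteq I_K^m$ and $J_Q\subseteq I_Q^m$ such
that the rings $I_K/J_K$ and $I_Q/J_Q$ are nilpotent and additively free
abelian. The coproduct of the rings $\Z K/J_K$ and $\Z Q/J_Q$ is the direct sum
of $\Z$ and the alternating tensor products of $I_K/J_K$ and $I_Q/J_Q$. The
summands with at least $m$ factors form an ideal. The quotient by this ideal
has the form $\Z\oplus\mathcal N$, where $\mathcal N$ is a nilpotent ring
without additive torsion. Hence the group $1+\mathcal N$ is torsion-free and
nilpotent, of class at most $M$, say.

The map $\psi$ induces a ring homomorphism $\Z\oplus\mathcal N\to\Z W/I_W^m$.
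So the kernel of $D\to1+\mathcal N$ lies in $\ker\psi$. This kernel contains
the preimage $D_0$ of the torsion subgroup of $D/\gamma_{M+1}(D)$, which is the
required subgroup.
\end{proof}

Now write $E=K\rtimes C$ and $E'=Q\rtimes C$. Then
$$A=E*_CE'=D\rtimes C,\qquad D=K*Q.$$
Let $\psi$ map $A$ to a nilpotent group, and apply Lemma 1 to $\psi|_D$. The
subgroup $D_0$ is normal in $A$. The group $A/D_0$ is torsion-free because
$D/D_0$ and $C$ are. Furthermore
$A/[D,D]=(K^{ab}\oplus Q^{ab})\rtimes C$ embeds in $E/[K,K]\times E'/[Q,Q]$, so
it is nilpotent. As in \cite[Proposition 1]{BM}, Theorem H now shows that
$A/D_0$ is nilpotent. This proves Theorem 1.

\section{The proof of Theorem 2}

\subsection{Partial covers}
Let $F$ be the free group on a generating set $X$ of $G$, with $|X|\le|G|$, and
let $\phi:F\to G$ be the natural map. For $Y\subseteq X$ let $F_Y$ be the
subgroup generated by $Y$, and let $r_Y:F\to F_Y$ be the retraction that kills
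the other generators. A \emph{partial cover} is a pair $(Y,N)$, with $N$ normal
in $F_Y$, such that
\begin{enumerate}
\item $F_Y/N$ is torsion-free and locally nilpotent;
\item $N\le\ker\phi$;
\item $r_Z(N)\le N$ for all $Z\subseteq X$.
\end{enumerate}
It is \emph{finite} if $Y$ is finite. Its \emph{restriction} to $Y'\subseteq Y$
is the partial cover $(Y',N\cap F_{Y'})$, which it is said to \emph{extend}.
The pairs $(\emptyset,1)$ and $(\{x\},1)$ are partial covers. So is the union
of a family of partial covers directed by extension. Our aim is to find a
partial cover with $Y=X$.

\begin{lemma}
If two finite partial covers $(S,N)$ and $(S',N')$ have the same restriction to
$S\cap S'$, then they have a common extension to $S\cup S'$.
\end{lemma}

\begin{proof}
Put $E=F_S/N$ and $E'=F_{S'}/N'$. By (3), the common image $C$ of
$F_{S\cap S'}$ is a retract of both. The maps $\phi$, $r_S$, $r_{S'}$ induce a
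homomorphism from $E*_CE'$ to the nilpotent group
$\phi(F_{S\cup S'})\times E\times E'$. By Theorem 1 there is a normal subgroup
$N_0$ of $F_{S\cup S'}$, with torsion-free nilpotent quotient, such that
$$N,N'\le N_0\le\ker\phi,\qquad r_S(N_0)\le N,\qquad r_{S'}(N_0)\le N'.$$
In particular $N_0\cap F_S=N$ and $N_0\cap F_{S'}=N'$.

Let $N''$ consist of those $w\in F_{S\cup S'}$ with $r_Z(w)\in N_0$ for every
$Z\subseteq S\cup S'$. Then $N,N'\le N''\le N_0$, and $N''$ satisfies (3). The
group $F_{S\cup S'}/N''$ embeds in a finite direct power of
$F_{S\cup S'}/N_0$. So $(S\cup S',N'')$ is a common extension.
\end{proof}

\subsection{Cardinality at most $\aleph_1$}
Let $(Y,N)$ be a partial cover with $Y$ countable, and let $x\notin Y$. Write
$Y$ as the union of finite sets
$\emptyset=Y_0\subseteq Y_1\subseteq\cdots$, and start from $(\{x\},1)$.
Suppose we have a partial cover on $Y_n\cup\{x\}$ which agrees with $(Y,N)$ on
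$Y_n$. By Lemma 2, it and the restriction of $(Y,N)$ to $Y_{n+1}$ have a common
extension to $Y_{n+1}\cup\{x\}$. The union of the resulting chain extends
$(Y,N)$ to $Y\cup\{x\}$.

If $|X|\le\aleph_1$, well-order $X$ so that every proper initial segment is
countable. Add the generators one at a time, taking unions at limit stages.
This proves (1).

\subsection{Martin's axiom}
Order the finite partial covers by extension. Among uncountably many of them,
the $\Delta$-system lemma gives uncountably many whose domains have pairwise
the same intersection $S_0$. There are only countably many partial covers on
$S_0$, since finitely generated nilpotent groups are finitely presented. So two
members of the family agree on $S_0$, and by Lemma 2 they are compatible. Thus
the ordered set has the countable chain condition.

For each $x\in X$, the finite partial covers whose domain contains $x$ form a
dense set, again by Lemma 2. By $\mathrm{MA}_\kappa$ some filter meets all of
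these sets. Its union is a partial cover on $X$. This proves (2).

\section{The proof of Theorem 3}
Fix $\alpha\ge2$ and a prime $p>\alpha$, and put $\Lambda=\Z_{(p)}$. Let $U$ be
the enveloping algebra of $\g=\g_\alpha$, graded by $\deg e_i=1$. Let
$U_\Lambda$ be its $\Lambda$-subalgebra generated by the divided powers
$e_i^{(n)}=e_i^n/n!$, and put $\bar U=U_\Lambda/pU_\Lambda$. Each homogeneous
component of $U_\Lambda$ is a lattice in the corresponding component of $U$.
Note that $e_i^p=0$ in $\bar U$.

We shall compare two lattices in $\g$. The first is the Lie $\Lambda$-algebra
$\m$ generated by $e_1$ and $e_2$. The second is $\n=\g\cap U_\Lambda$, which
contains $\m$.

\subsection{Splitting the Frobenius map}
The next lemma is a case of \cite[Theorem 35.1.8]{Lus}. We include the short
deduction from Theorem L.

\begin{lemma}
There is an algebra endomorphism of $\bar U$ sending $e_i^{(n)}$ to
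$e_i^{(pn)}$ for all $i$ and $n$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity, and let
$B=\mathbf f_{\mathcal A}\otimes_{\mathcal A}\Lambda[\zeta]$ with
$v\mapsto\zeta$. By parts (1) and (2) of Theorem L, the ring $B$ is
torsion-free, and the specialization $v\mapsto1$ over $\Lambda$ is $U_\Lambda$.
Hence $B/(\zeta-1)B=\bar U$.

Fix $i\ne j$ and put
$w_{m,k}=\sum_{r=0}^m(-1)^rv^{rk}
\theta_i^{(r)}\theta_j^{(p)}\theta_i^{(m-r)}$ in $\mathbf f$. Then
\begin{align*}
(v-v^{-1})\,\theta_i\,w_{m,k}&=v^{-k}(w_{m+1,k-1}-w_{m+1,k+1}),\\
(v-v^{-1})\,w_{m,k}\,\theta_i&=v^{m+1}w_{m+1,k-1}-v^{-m-1}w_{m+1,k+1}.
\end{align*}
So $w_{m,k}=0$ implies $w_{m+1,k\pm1}=0$. Since $w_{\alpha p+1,0}=0$ by part
(3) of Theorem L, we obtain $w_{(\alpha+1)p,k}=0$ for $k=1-p,3-p,\dots,p-1$.
As $p$ is odd, these $k$ form a complete set of residues modulo $p$. Adding the
$p$ relations in $B$ and dividing by $p$ gives
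$$\sum_{r=0}^{\alpha+1}(-1)^r
\theta_i^{(pr)}\theta_j^{(p)}\theta_i^{(p(\alpha+1-r))}=0 .$$

At $v=\zeta$ the Gaussian binomial coefficient of $pn$ over $pr$ equals
$\binom nr$. So $\theta_i^{(pn)}=(\theta_i^{(p)})^n/n!$ in $B\otimes\Q$, and
the last relation says that $\theta_1^{(p)},\theta_2^{(p)}$ satisfy
\eqref{serre}. The resulting homomorphism $U\to B\otimes\Q$ sends $e_i^{(n)}$
to $\theta_i^{(pn)}$. It therefore maps $U_\Lambda$ into $B$, and we reduce it
modulo $\zeta-1$.
\end{proof}

\subsection{The two lattices coincide}
Let $\sigma_i$ be conjugation by $\exp(se_i)=\sum s^ne_i^{(n)}$ on
$U_\Lambda[[s]]$. For $j\ne i$, the relations \eqref{serre} give
\begin{equation}\label{sigma}
\sigma_i(e_j)=\sum_{k=0}^{\alpha}\frac{s^k}{k!}(\ad e_i)^ke_j ,
\end{equation}
which lies in $\m[s]$ because $\alpha<p$. Also $\sigma_i(e_i)=e_i$. It follows
that $\sigma_i(\m)\subseteq\m[s]$.

\begin{lemma}
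We have $\m=\n$. In particular $\m/p\m$ embeds in $\bar U$.
\end{lemma}

\begin{proof}
Let $\bar\m$ be the image of $\m$ in $\bar U$. Put $m_n=\dim\bar\m_n$ and
$d_n=\dim\g_n$. Since $\n_n$ is a direct summand of $U_\Lambda$ of rank $d_n$,
we have $m_n\le d_n$. By Nakayama's lemma it suffices to prove equality.

We claim first that $\bar\m$ is closed under $p$-th powers. By \eqref{jac}, the
set $V$ of those $y\in\bar\m$ with $y^p\in\bar\m$ is a subspace. It contains
$e_1$ and $e_2$. Let $y\in V$ and write $\sigma_i(y)=\sum s^ky_k$. Then
$\sigma_i(y)^p=\sigma_i(y^p)$ lies in $\bar\m[s]$. By \eqref{jac}, so does
$\sum s^{pk}y_k^p$. Hence $y_1=[e_i,y]$ lies in $V$, and so $V=\bar\m$.

Let $\mathfrak u$ be the subalgebra of $\bar U$ generated by $e_1,e_2$. By the
claim, it is spanned by the ordered monomials in a homogeneous basis of
$\bar\m$ with all exponents less than $p$. Write $H$ for Hilbert series in a
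variable $q$, and $\preceq$ for coefficientwise inequality. Then
$$H_{\mathfrak u}(q)\preceq\prod_n\Bigl(\frac{1-q^{pn}}{1-q^n}\Bigr)^{m_n}.$$
Let $\mathfrak v$ be the subalgebra generated by all the $e_i^{(pn)}$. Lemma 3
gives $H_{\mathfrak v}(q)\preceq H_U(q^p)$.

Next, $\bar U$ is spanned by the products $\mathfrak u\mathfrak v$. Indeed, for
$y\in\mathfrak u$ we have $\exp(se_i)\,y=\sigma_i(y)\exp(se_i)$, with
$\sigma_i(y)\in\mathfrak u[s]$. So $e_i^{(n)}y\in\sum_k\mathfrak u\,e_i^{(k)}$.
If $k=pl+r$ with $0\le r<p$, then $e_i^{(k)}=e_i^{(r)}e_i^{(pl)}$ in $\bar U$,
and $e_i^{(r)}\in\mathfrak u$. Thus the span of $\mathfrak u\mathfrak v$ is a
left ideal containing $1$.

Now $H_{\bar U}(q)=H_U(q)=\prod(1-q^n)^{-d_n}$. We conclude that
$$H_U(q^p)\prod_n\Bigl(\frac{1-q^{pn}}{1-q^n}\Bigr)^{d_n}=H_U(q)
\preceq H_U(q^p)\prod_n\Bigl(\frac{1-q^{pn}}{1-q^n}\Bigr)^{m_n}.$$
If $n$ were least with $m_n<d_n$, the coefficient of $q^n$ on the left would
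exceed that on the right by $d_n-m_n$. So there is no such $n$.
\end{proof}

\subsection{From the Lie ring to the group}
We can now prove Theorem 3. Let $F$ be the free group of rank two. Map it to
the degree completion of $U_\Lambda$ by sending its generators to $\exp e_1$
and $\exp e_2$. The logarithm of the image of any $w\in F$ is a series with
terms in $\g$. Let $F_n$ be the subgroup of those $w$ whose image is $1$ modulo
terms of degree at least $n$. For $w\in F_n$, the term of degree $n$ in the
image lies in $\g\cap U_\Lambda$. This defines a homomorphism $F_n\to\n_n$ with
kernel $F_{n+1}$.

The image of $\gamma_n(F)$ is the $\Z$-span of the Lie monomials of degree $n$
in $e_1,e_2$. By Lemma 4 its $\Lambda$-span is all of $\n_n$. Hence every
$w\in F_n$ has a power $w^k\in\gamma_n(F)F_{n+1}$ with $k$ prime to $p$.

Map $F$ onto $T$ by sending the generators to $a,b$, and let $\psi:F\to G$ be
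the composite with $\phi$. Since $a,b$ is an $\alpha$-pair, $\g$ maps to the
Mal'cev Lie algebra of $T$, compatibly with logarithms. So $F_n$ maps trivially
to $T$ once $n$ exceeds the class of $T$. As $G$ is a finite $p$-group,
downward induction on $n$, using the powers $w^k$ above, now gives
$$\psi(F_n)\le\gamma_n(G)\qquad\text{for all }n.$$

A homogeneous integral Lie polynomial of degree $n$ is represented by some
$w\in\gamma_n(F)$. If it vanishes in $\g$, then $w\in F_{n+1}$. Hence
$\psi(w)\in\gamma_{n+1}(G)$, which says that the polynomial vanishes in $L(G)$.
This proves Theorem 3.

\section{The proof of Theorem 4}

\subsection{The groups}
Let $p\ge7$. Put $K=\Q_p(\zeta)$, where $\zeta$ is a primitive $p$-th root of
unity. Put $\mathcal O=\Z_p[\zeta]$, $\pi=1-\zeta$ and
$R=\mathcal O/\pi^p\mathcal O$. We use the $p$-th power Hilbert symbol
$(u,u')\in\mu_p$ of $K$; see \cite[Chapter XIV]{Ser}.

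If $u'\equiv1\pmod{\pi^p}$, then $K(u'^{1/p})/K$ is unramified, so $(u,u')=1$
for every unit $u$. The Hilbert symbol is therefore defined on the units of
$R$. By Theorem K it induces a homomorphism $K_2(R)\to\mu_p$. We note that
\begin{equation}\label{hilb}
(1-\pi,\,1+p)\ne1 .
\end{equation}
Otherwise $1+p$ would be a norm to $K$ from $K(\zeta^{1/p})$, the field of
$p^2$-th roots of unity over $\Q_p$. Then $(1+p)^{p-1}$ would be a norm from
that field to $\Q_p$. But units which are such norms are $\equiv1\pmod{p^2}$.

From now on we work in the quotient of $\mathrm{St}(R)$ by the kernel of
$K_2(R)\to\mu_p$. Define
$$P_p=\langle g_1,g_2,g_3\rangle,\qquad
g_1=x_{12}(1),\quad g_2=x_{23}(1),\quad g_3=x_{31}(\pi).$$
The image of $P_p$ in $\mathrm{SL}_3(R)$ is unitriangular modulo $\pi$, and the
kernel lies in $\mu_p$. So $P_p$ is a finite $p$-group. The Steinberg relations
give part (1) of Theorem 4.

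Most of the work concerns the two-generator group
$$G=\langle x_{12}(1),\,x_{21}(\pi)\rangle .$$
Let $\ee,\ff,\hh$ be the standard basis of $\mathfrak{sl}_2$. Let
$\mathfrak a$ be the subalgebra of $\mathfrak{sl}_2(\Fp[t]/(t^p))$ spanned by
$\ee$ and the multiples of $t$. We grade it by
$$\deg\ee t^k=2k+1,\qquad\deg\hh t^k=2k,\qquad\deg\ff t^k=2k-1 .$$
It is generated by $\ee$ and $\ff t$, and it vanishes in degrees $\ge2p$.

\begin{lemma}
The Lie ring of $G$ is a central extension $\mathfrak a\oplus\Fp z$ of
$\mathfrak a$, where $z\ne0$ has degree $2p$. The generators of $G$ have
classes $\ee$ and $\ff t$. Moreover
\begin{equation}\label{coc}
[At^i,Bt^{p-i}]=\tfrac i2\tr(AB)\,z
\end{equation}
whenever $(A,B)$ is one of $(\ee,\ff)$, $(\hh,\hh)$, $(\ff,\ee)$ and $0<i<p$.
\end{lemma}

\begin{proof}
Let $\mathfrak P$ be the ring of $2\times2$ matrices over $R$ which are
strictly upper triangular modulo $\pi$. Put
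$\mathcal I_n=\mathrm{SL}_2(R)\cap(1+\mathfrak P^n)$. Taking leading terms,
with $t$ the class of $\pi$, identifies
$\bigoplus\mathcal I_n/\mathcal I_{n+1}$ with $\mathfrak a$. Since $\ee$ and
$\ff t$ generate $\mathfrak a$, the image of $G$ is $\mathcal I_1$ and
$\gamma_n(\mathcal I_1)=\mathcal I_n$ for all $n$. In particular
$\gamma_{2p}(G)\le\mu_p$.

The matrices $d(1-\pi)\in\mathcal I_2$ and $d(1+p)\in\mathcal I_{2p-2}$ have as
leading terms non-zero multiples of $\hh t$ and $\hh t^{p-1}$. They lift to
$\gamma_2(G)$ and $\gamma_{2p-2}(G)$. The lifts have commutator
$(1-\pi,1+p)^2$, which is not $1$ by \eqref{hilb}. Hence
$\gamma_{2p}(G)=\mu_p$ and $\gamma_{2p+1}(G)=1$. So $L(G)$ is as stated, with
$z=[\hh t,\hh t^{p-1}]$.

Put $c_i=[\ee t^i,\ff t^{p-i}]$ for $0\le i<p$. Here $c_0=0$, because
$\ff t^p=0$. For $0\le i\le p-2$ the Jacobi identity gives
$$z=[\hh t,[\ee t^i,\ff t^{p-1-i}]]=2c_{i+1}-2c_i .$$
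So $c_i=iz/2$. For $0<i<p$ we then have
$[\hh t^i,\hh t^{p-i}]=[\hh t^i,[\ee,\ff t^{p-i}]]=2c_i=iz$ and
$[\ff t^i,\ee t^{p-i}]=-c_{p-i}=iz/2$. This is \eqref{coc}.
\end{proof}

\subsection{A relation that fails in $L(G)$}
The idea of the next lemma is to compute the $p$-th power of $[e_1,e_2]$ in two
ways. The answers agree in $\m/p\m$, but they differ by a multiple of $z$ in
$L(G)$.

\begin{lemma}
Let $2\le\alpha<p$, and let $\m$ be as in Section 7. There is no homomorphism
of Lie rings $\rho:\m\to L(G)$ with $\rho(e_1)=\ee$ and $\rho(e_2)=\ff t$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ exists. By Lemma 4 we may regard it as defined on the Lie
subalgebra $\bar\m=\m/p\m$ of $\bar U$.

Fix $i\ne j$. Using \eqref{sigma}, write $\sigma_i(e_j)=e_j+Y$, where
$$Y=s[e_i,e_j]+\cdots\in\bar\m[s].$$
In $\bar U[s]$ we have $e_j^p=0$, and therefore $(e_j+Y)^p=0$. Also
$[s^p]Y^p=[e_i,e_j]^p$. So \eqref{jac} gives $[e_i,e_j]^p=-J_{ij}$, where
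$$J_{ij}=[s^p]\int_0^1\bigl(\ad(\tau e_j+Y)\bigr)^{p-1}(e_j)\,d\tau
\ \in\bar\m .$$
Since $p$ is odd, it follows that
\begin{equation}\label{rel}
J_{12}+J_{21}=0 .
\end{equation}

We now compute $\rho(J_{ij})$. Put $C=\rho(\tau e_j+Y)$ and
$W=(\ad C)^{p-2}\rho(e_j)$. Every monomial of $J_{ij}$ has degree $p$ in each
of $e_1$ and $e_2$. So the inner brackets in $[s^p][C,W]$ can be computed in
$\mathfrak a$. Each outermost bracket is either of the form \eqref{coc} or a
multiple of $[\ee,\ff t^p]=0$. Thus
$$\rho(J_{ij})=\frac z2\int_0^1[s^pt^p]\,
\tr\Bigl(t\frac{\partial C}{\partial t}\,W\Bigr)\,d\tau ,$$
where $C$ and $W$ may now be regarded as matrices over $\Fp[s,t,\tau]$.

For $(i,j)=(1,2)$ we have $C=t(\tau\ff+s\hh-s^2\ee)$, so
$t\,\partial C/\partial t=C$. As $W$ has the form $[C,W']$, the trace is zero.
Hence $\rho(J_{12})=0$.

For $(i,j)=(2,1)$ put $u=st$. Then $C=\tau\ee-u\hh-u^2\ff$, and $C^2$ is the
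scalar matrix $u^2(1-\tau)$. Hence $(\ad C)^3=4u^2(1-\tau)\ad C$, and
$$W=\bigl(4u^2(1-\tau)\bigr)^{(p-3)/2}[C,\ee],\qquad
[C,\ee]=-2u\ee+u^2\hh .$$
Since $t\,\partial C/\partial t=-u\hh-2u^2\ff$, we find
$\tr(t\,\partial C/\partial t\cdot[C,\ee])=4u^3-2u^3=2u^3$. Therefore
$$\rho(J_{21})=2^{p-3}z\int_0^1(1-\tau)^{(p-3)/2}\,d\tau
=\frac{2^{p-2}}{p-1}\,z=-\frac z2\ne0 .$$
This contradicts \eqref{rel}.
\end{proof}

\subsection{Completion of the proof}
Suppose that part (2) of Theorem 4 fails for $T$ and $t_1,t_2,t_3$. Then there
is an $N\ge2$ with $N^2<p$ such that any two of the $t_i$ generate a subgroup
of class at most $N$. Put $\alpha=N^2$. We claim that
$$a=t_1,\qquad b=t_2t_3t_2^{-1}$$
form an $\alpha$-pair.

Let $X_i=\log t_i$. Any two of the $X_i$ generate a Lie algebra of class at
most $N$. So $\log b=e^{\ad X_2}X_3$ is a combination of brackets of length at
most $N$ in $X_2$ and $X_3$. Both $X_2$ and $X_3$ are killed by $(\ad X_1)^N$.
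By the Leibniz rule, $(\ad X_1)^{N(N-1)+1}$ kills $\log b$. In the same way
$(\ad X_3)^{N(N-1)+1}$ kills $e^{-\ad X_2}X_1$. Applying the automorphism
$e^{\ad X_2}$, we see that $(\ad\log b)^{N(N-1)+1}$ kills $X_1$. This proves
the claim.

The images of $a$ and $b$ in $P_p$ are $x_{12}(1)$ and
$x_{21}(\pi)x_{31}(\pi)$. These are the conjugates of $x_{12}(1)$ and
$x_{21}(\pi)$ by $x_{32}(1)$. So there is a homomorphism
$\langle a,b\rangle\to G$ sending $a,b$ to the generators of $G$. By Theorem 3,
the Lie subring of $\g_\alpha$ generated by $e_1,e_2$ maps to $L(G)$, with
$e_1\mapsto\ee$ and $e_2\mapsto\ff t$. Tensoring with $\Lambda$ gives a
homomorphism $\m\to L(G)$, which is impossible by Lemma 6. This proves Theorem
4.

\section{The proof of Theorem 5}

\subsection{A colouring of triples}
We write $[X]^3$ for the set of three-element subsets of $X$.

\begin{lemma}
There are a set $X$ of cardinality $(2^{\aleph_0})^+$ and a function
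$\chi:[X]^3\to\mathbb N$ which is unbounded on $[Y]^3$ for every infinite
$Y\subseteq X$.
\end{lemma}

\begin{proof}
Well-order the set $\Omega$ of infinite binary sequences. Let $X$ be any set of
$(2^{\aleph_0})^+$ functions $\Omega\to\{0,1\}$. For distinct $\xi,\eta\in X$
let $\delta(\xi,\eta)\in\Omega$ be the first point at which they differ. On the
three pairs of a triple $S$ the function $\delta$ takes exactly two values,
since the least value occurs exactly twice. Let $\chi(S)$ be the length of the
longest common initial segment of these two binary sequences.

Let $Y_0\subseteq X$ be infinite. Given an infinite $Y_n$, let $r_n$ be the
first point of $\Omega$ at which its members do not all agree. The value at
$r_n$ divides $Y_n$ into two non-empty parts. Let $Y_{n+1}$ be an infinite
part, and choose $\xi_n$ in the other. The $r_n$ are strictly increasing, and
$\delta(\xi_n,\xi_m)=r_n$ for $n<m$. For any $k$, there are $n<m$ such that
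$r_n$ and $r_m$ have the same first $k$ terms. Then
$\chi(\{\xi_n,\xi_m,\xi_{m+1}\})\ge k$.
\end{proof}

\subsection{The counterexample}
For each $S\in[X]^3$ choose a prime $p(S)\ge7$ with $p(S)>\chi(S)$, and an
ordering of $S$. For $\xi\in X$ define an element $y_\xi$ of the Cartesian
product $\prod_SP_{p(S)}$ as follows. Its coordinate at $S$ is $g_i$ if $\xi$
is the $i$-th element of $S$, and is $1$ if $\xi\notin S$. Let $\Gamma$ be the
group generated by the $y_\xi$. It is residually finite and has cardinality
$(2^{\aleph_0})^+$.

Let $Z\subset X$ be finite. If $S\not\subseteq Z$, then the projection of
$\langle y_\xi:\xi\in Z\rangle$ to the coordinate $S$ has class at most $2$, by
part (1) of Theorem 4. Only finitely many coordinates remain, and each is
nilpotent. So $\Gamma$ is locally nilpotent.

Suppose that $T\to\Gamma$ is a cover, and choose a preimage $t_\xi$ of each
$y_\xi$. Colour the pair $\{\xi,\eta\}$ by the class of
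$\langle t_\xi,t_\eta\rangle$. By Theorem ER there is an infinite
$Y\subseteq X$ all of whose pairs have the same colour $N$. By Lemma 7 there is
an $S\in[Y]^3$ with $p(S)>N^2$. The group $\langle t_\xi:\xi\in S\rangle$ is
torsion-free and nilpotent. It maps to $P_{p(S)}$, taking its three generators
to $g_1,g_2,g_3$. This contradicts part (2) of Theorem 4, and Theorem 5 is
proved.

Finally we deduce the Corollary. Under the continuum hypothesis $\Gamma$ has
cardinality $\aleph_2$, so the statement is false. Under
$\mathrm{MA}_{\aleph_2}$ it is true, by Theorem 2. Each of these hypotheses is
consistent relative to ZFC.

\section{Two further examples}
The first example shows that torsion of the kind found in
\cite[Theorem 7]{BM} cannot be removed by making the relations longer.

\begin{example}
For $N\ge2$ let $Q_N$ be the group on three generators whose relations say that
any two of the generators generate a subgroup of class at most $N$. Let
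$p\ge7$ be a prime with $p>N^2$. Then $Q_N/\gamma_M(Q_N)$ has an element of
order $p$ for all sufficiently large $M$.
\end{example}

Indeed, this group maps onto $P_p$ as soon as $M$ exceeds the class of $P_p$.
If it had no $p$-torsion, the map would factor through the quotient by its
torsion subgroup. That would contradict Theorem 4.

\begin{example}
There is a locally nilpotent Lie ring which is not a homomorphic image of any
torsion-free locally nilpotent Lie ring.
\end{example}

To see this, form the central extension of $\mathfrak{sl}_3(\Fp[t]/(t^p))$ with
cocycle
$$(At^i,Bt^j)\longmapsto\tfrac i2\,\delta_{i+j,p}\tr(AB)\,z .$$
In place of $P_p$ take the subalgebra generated by $E_{12}$, $E_{23}$ and
$tE_{31}$, where the $E_{ij}$ are matrix units. It is nilpotent, and any two of
its generators generate a subalgebra of class $2$.

Suppose that the generators lift to $X_1,X_2,X_3$ in a torsion-free nilpotent
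Lie ring, with each pair generating a subring of class at most $N$, where
$4\le N^2<p$. Tensor with $\Lambda$. As in Section 8.3, the elements $X_1$ and
$e^{\ad X_2}X_3$ satisfy \eqref{serre} with $\alpha=N^2$, so they generate a
homomorphic image of $\m$. They map to $E_{12}$ and $t(E_{21}+E_{31})$.
Conjugation by a constant matrix preserves the cocycle and takes these to $\ee$
and $\ff t$. The computation in Lemma 6 now gives a contradiction. Thus the
analogue of Theorem 4 holds, and the construction of Section 9 applies
unchanged.

\end{document}
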